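\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{con}{Conjecture}
\newtheorem{qu}{Question}
\newtheorem{alphthm}{Theorem}
\renewcommand{\thealphthm}{\Alph{alphthm}}
\theoremstyle{definition}
\newtheorem{defin}{Definition}
\newcommand{\hM}{\widehat{M}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\begin{center}
{\Large \bf Power Thickness and Circular Coloring\\[2pt] of Mycielski Graphs}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent We settle two problems of Hajiabolhassan and Taherkhani on
fractional graph powers. Every power thickness of a non-bipartite graph
is rational, and a graph of power thickness one need not be colorful.
The second result follows from a combinatorial characterization of power
thickness one. We then consider the $t$th Mycielskian of a $k$-chromatic
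Kneser graph, with its $t$ roots joined to one another. We prove that its
circular chromatic number equals its chromatic number if and only if
$k+t$ is even or $k\geq t+2$. In particular, equality holds for the
Mycielskian of every non-bipartite Kneser graph. The bound $k\geq t+2$ is
the one that Chang, Huang, and Zhu conjectured for iterated Mycielskians
of complete graphs. Their conjecture, in which the roots are not joined,
is not settled here.
\end{abstract}

\section{Introduction}

All graphs in this paper are finite, and only graph powers are allowed to
have loops. We write $G\longrightarrow H$ if there is a {\it homomorphism}
from $G$ to $H$, that is, a map $V(G)\to V(H)$ which sends edges to edges.
The set $\{1,\ldots,k\}$ is denoted by $[k]$, and the odd girth of $G$ by
$og(G)$. All colorings are proper.

For positive integers $p\geq 2q$, the {\it circular complete graph}
$K_{p/q}$ has vertex set $\mathbb Z_p$, and two vertices are adjacent if
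their cyclic distance is at least $q$. The {\it circular chromatic number}
$\chi_c(G)$ is the least ratio $p/q$ such that $G\longrightarrow K_{p/q}$.
One always has $\chi(G)-1<\chi_c(G)\leq\chi(G)$, and much of the theory is
concerned with deciding when $\chi_c(G)=\chi(G)$ (see the survey
\cite{ZH}).

Let $m\geq 2n$. The vertices of the {\it Kneser graph} $KG(m,n)$ are the
$n$-subsets of $[m]$, and disjoint subsets are adjacent. Lov\'asz
\cite{LO} proved that $\chi(KG(m,n))=m-2n+2$. Johnson, Holroyd, and Stahl
\cite{JHS} conjectured that this is also the circular chromatic number.
Chen deduced their conjecture from the following theorem, a short proof of
which is given in \cite{CLZ}.

\begin{alphthm}[\cite{CH}]\label{chen}
Let $k=m-2n+2$, and let $c$ be a coloring of $KG(m,n)$ with color set
$[k]$. There are disjoint $(n-1)$-subsets $S$ and $T$ of $[m]$, and an
enumeration $x_1,\ldots,x_k$ of $[m]\setminus(S\cup T)$, such that
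$c(S\cup\{x_i\})=c(T\cup\{x_i\})=i$ for every $i\in[k]$.
\end{alphthm}

Another approach to the equality $\chi_c=\chi$ uses graph powers. Let $a$
and $b$ be odd positive integers. Replacing every edge of $G$ by a path of
length $b$ gives the graph $G^{1/b}$. The {\it fractional power} $G^{a/b}$
has the same vertices as $G^{1/b}$, two of them being adjacent if they are
the ends of a walk of length $a$ in $G^{1/b}$. The next definitions come
from \cite{HH,HT}.

\begin{defin}
For non-bipartite graphs $G$ and $H$, put
$$\theta_H(G)=\sup\Big\{\frac ab \ \Big|\ a,b \text{ odd},\
G^{a/b}\longrightarrow H\Big\}.$$
If $\chi(G)+i\geq 3$, the {\it $i$th power thickness} $\theta_i(G)$ is
$\theta_H(G)$ with $H=K_{\chi(G)+i}$. The {\it power thickness} of $G$ is
$\theta(G)=\theta_0(G)$.
\end{defin}

\begin{defin}
A $k$-chromatic graph $G$ is {\it colorful} if, for each $k$-coloring of
$G$, there is a non-empty subgraph $F$ such that every vertex of $F$ sees
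all $k$ colors on its closed neighborhood in $F$.
\end{defin}

\begin{alphthm}[\cite{HT}]\label{ht}
Let $G$ be a non-bipartite graph.
\begin{enumerate}
\item[{\rm a)}] If $\frac ab<\frac{a'}{b'}<og(G)$, then
$G^{a/b}\longrightarrow G^{a'/b'}$.
\item[{\rm b)}] $\chi_c(G)$ is the infimum of $\frac{2n+1}{n-t}$ over the
integers $n>t>0$ such that $\chi\big(G^{\frac{2n+1}{3(2t+1)}}\big)=3$.
\item[{\rm c)}] If $G$ is colorful, then $\theta(G)=1$. If $\theta(G)=1$,
then $\chi_c(G)=\chi(G)$.
\end{enumerate}
\end{alphthm}

Hajiabolhassan and Taherkhani \cite{HT} asked whether Kneser graphs are
colorful, and Theorem \ref{chen} shows that they are. They also asked
whether $\theta_i(G)$ is always rational, and whether $\theta(G)=1$ forces
$G$ to be colorful. We answer both of these questions.

Mycielski graphs form a second test case for the equality $\chi_c=\chi$.
The {\it Mycielskian} $M(G)$ is obtained from $G$ by adding, for each
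vertex $v$, a {\it twin} adjacent to the neighbors of $v$ in $G$, and then
a {\it root} adjacent to all the twins. This raises the chromatic number
by one \cite{MY}. Let $M^t(G)$ be the result of $t$ such steps.

\begin{con}[\cite{CHZ}]\label{chz}
If $k\geq t+2$, then $\chi_c(M^t(K_k))=k+t$.
\end{con}

Chang, Huang, and Zhu \cite{CHZ} proved this for $t\leq 2$, and Liu
\cite{LI} for $t\geq2$ and $k\geq 2^{t-1}+2t-2$. Simonyi and Tardos
\cite{ST} proved it when $k+t$ is even. Their topological argument applies
to every $k$-chromatic Kneser graph in place of $K_k$, but it needs the
parity assumption. Alishahi and Hajiabolhassan \cite{AH} obtained equality
for $M^t(KG(m,n))$ when $m$ exceeds a bound which is cubic in $n$ and
exponential in $t$, and they raised the following question.

\begin{qu}[\cite{AH}]\label{ah}
Let $m>2n$ and $0\leq t\leq m-2n$. Do the circular chromatic number and
the chromatic number of $M^t(KG(m,n))$ coincide?
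\end{qu}

Write $z_j$ for the root added in the $j$th step, and let $\hM^t(G)$ be
$M^t(G)$ together with the $\binom t2$ edges $z_iz_j$. No edge is added at
any twin of a root. We decide exactly when $\chi_c=\chi$ for
$\hM^t(KG(m,n))$, and the answer agrees with Conjecture \ref{chz} and
Question \ref{ah}. For $t=1$ no edge is added at all, so this answers
Question \ref{ah} in that case.

In Section 2 we describe homomorphisms from fractional powers by covers of
a metric graph and prove that $\theta_H(G)$ is rational. In Section 3 we
characterize the graphs of power thickness one and construct such graphs
which are not colorful. Section 4, which can be read independently,
contains the results on Mycielski graphs. Section 5 explains what is left
open.

\section{Fractional Powers}

In this section we replace the discrete parameter $a/b$ by a real one. A
related geometric view of graph powers was developed by Wrochna \cite{WR}.
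Isolated vertices play no role here or in the next section, so we assume
that there are none.

Let $X$ be the metric graph with vertex set $V(G)\times\{0,1\}$ which has
an edge of length one between $(v,0)$ and $(w,1)$ whenever $vw\in E(G)$.
Let $d$ be its path metric, with $d=\infty$ between different components.
Exchanging $(v,0)$ with $(v,1)$ for every $v$ defines an isometric
involution $x\mapsto\bar x$ of $X$.

\begin{defin}
Let $\rho>0$. An {\it $(H,\rho)$-cover} of $X$ is a finite family of closed
intervals, each contained in an edge of $X$ and labeled by a vertex of
$H$, with the following two properties. The intervals cover $X$, and
$d(I,\bar J)\geq\rho$ whenever the labels of $I$ and $J$ are equal or
non-adjacent. The union of the intervals with label $h$ is denoted by
$A_h$.
\end{defin}

\begin{lem}\label{cover}
If $G^{a/b}\longrightarrow H$, then $X$ has an $(H,a/b)$-cover. If $X$ has
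an $(H,\rho)$-cover and $a/b<\rho$, then $G^{a/b}\longrightarrow H$.
Consequently, $\theta_H(G)$ is the supremum of the numbers $\rho$ for
which an $(H,\rho)$-cover exists.
\end{lem}

\begin{proof}
Cut every edge of $X$ into $b$ pieces of equal length. Since $b$ is odd,
the resulting graph is the bipartite double cover of $G^{1/b}$. Identify
$V(G^{1/b})$ with the side of this double cover which contains
$V(G)\times\{0\}$. For $x,y\in V(G^{1/b})$, the number $b\cdot d(x,\bar y)$
is the length of a shortest odd walk from $x$ to $y$. Thus
$d(x,\bar y)\leq a/b$ if $x$ and $y$ are adjacent in $G^{a/b}$, and
$d(x,\bar y)\geq (a+2)/b$ otherwise.

Every piece has exactly one end in $V(G^{1/b})$. Given a homomorphism
$G^{a/b}\longrightarrow H$, label the piece by the image of this end. If
$I$ and $J$ have equal or non-adjacent labels, then
$d(I,\bar J)\geq (a+2)/b-2/b=a/b$. Conversely, given an $(H,\rho)$-cover
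with $\rho>a/b$, send each vertex of $G^{a/b}$ to the label of an interval
containing it. This map is a homomorphism.
\end{proof}

The number of intervals in these covers grows with $b$. The main point of
the next proof is that a bounded number of intervals is enough.

\begin{thm}\label{rational}
For any non-bipartite graphs $G$ and $H$, the number $\theta_H(G)$ is
rational.
\end{thm}

\begin{proof}
Let $g=og(H)$. Sending all vertices of $G$ to one vertex of $C_g$, and
each subdivided edge once around the cycle, shows that
$G^{1/g}\longrightarrow C_g\longrightarrow H$. Hence, in Lemma
\ref{cover}, we may restrict attention to $1/g\leq\rho\leq og(G)$.

Fix an $(H,\rho)$-cover with $\rho$ in this range, and cut each edge of
$X$ into $g$ closed segments of length $1/g$. For a segment $\sigma$ which
meets $A_h$, let $I_{\sigma,h}$ be the smallest interval of $\sigma$
containing $A_h\cap\sigma$, and give it the label $h$. Let $A'_h$ be the
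union of these intervals, so that $A_h\subseteq A'_h$. We claim that, for
every $z\in X$,
\begin{equation}\label{hull}
d(z,A_h)\geq\rho \quad\Longrightarrow\quad d(z,A'_h)\geq\rho .
\end{equation}
Indeed, both ends of $I_{\sigma,h}$ lie in $A_h$, and each point of
$I_{\sigma,h}$ is within $1/(2g)<\rho$ of an end. So a point $z$ with
$d(z,A_h)\geq\rho$ lies outside $I_{\sigma,h}$, and any path from $z$ to
$I_{\sigma,h}$ enters it through an end. This proves (\ref{hull}).

Let $h$ and $h'$ be equal or non-adjacent. Applying (\ref{hull}) to the
points of $\overline{A_{h'}}$ gives $d(A'_h,\overline{A_{h'}})\geq\rho$.
Applying it again, for the label $h'$ and the points of
$\overline{A'_h}$, gives $d(A'_h,\overline{A'_{h'}})\geq\rho$. Therefore
the intervals $I_{\sigma,h}$ form an $(H,\rho)$-cover with at most
$g|V(H)|$ intervals on each edge.

The {\it type} of such a cover records the edge and the label of each
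interval. It also records, for each edge, the order and the coincidences
among its two ends and the ends of all intervals $I$ and $\bar J$ on it.
There are finitely many types. Fix one, regard the positions of the ends
as variables, and relax the strict order relations to weak ones. Every
solution of these linear conditions gives intervals which cover $X$.

If $I$ and $J$ have equal or non-adjacent labels, then $I$ and $\bar J$
are disjoint in the given type. So, for every solution, $d(I,\bar J)$ is
the least distance between an end of $I$ and an end of $\bar J$. Unless it
is infinite, this is the minimum of a fixed finite set of affine functions
of the variables with integer coefficients. The condition
$d(I,\bar J)\geq\rho$ is therefore a finite system of linear inequalities.
Maximizing $\rho\in[1/g,og(G)]$ subject to all these conditions is a
bounded linear program with rational coefficients, and its optimum is
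rational. By Lemma \ref{cover}, $\theta_H(G)$ is the largest of these
finitely many optima.
\end{proof}

\section{Power Thickness}

We first record the answer to the question on rationality.

\begin{cor}\label{values}
Every power thickness $\theta_i(G)$ is rational. The values taken by
$\theta(G)$ are exactly the rational numbers $r\geq 1$.
\end{cor}

\begin{proof}
Rationality is a special case of Theorem \ref{rational}, and clearly
$\theta(G)\geq1$. For $x=\frac{2n+1}{3(2t+1)}$ we have
$\frac{2n+1}{n-t}=\frac{6x}{3x-1}$, and these numbers $x$ are dense in
$(\frac13,\infty)$. So Theorem \ref{ht}(a,b) gives
$\chi_c(G)=\frac{6\theta(G)}{3\theta(G)-1}$ whenever $\chi(G)=3$. Given a
rational $r\geq1$, put $\frac pq=\frac{6r}{3r-1}\in(2,3]$. Then
$\theta(K_{p/q})=r$.
\end{proof}

To recognize power thickness one, we let the color of each vertex grow
into a set of colors.

\begin{defin}
A {\it $k$-ladder} of $G$ is a sequence $B_0,\ldots,B_L$ of maps from
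$V(G)$ to the subsets of $[k]$ such that
\begin{enumerate}
\item[a)] $|B_0(v)|=1$ and $|B_L(v)|=k-1$ for every vertex $v$;
\item[b)] $B_j$ is obtained from $B_{j-1}$ by adding one color to the set
of one vertex;
\item[c)] $B_j(w)\not\subseteq B_j(v)$ for every $j$ and every ordered
pair of adjacent vertices $v,w$.
\end{enumerate}
\end{defin}

\begin{thm}\label{ladder}
Let $\chi(G)=k\geq 3$. Then $\theta(G)>1$ if and only if $G$ has a
$k$-ladder.
\end{thm}

\begin{proof}
Assume that $\theta(G)>1$. By Lemma \ref{cover}, there is a
$(K_k,1+\eps)$-cover with $\eps>0$. Put $s_h(v)=d((v,1),A_h)$. Let
$vw\in E(G)$ and $0\leq\delta\leq1$, and let $x$ be the point at distance
$\delta$ from $(w,1)$ on the edge leading to $(v,0)$. The point $\bar x$
is within $1-\delta$ of $(v,1)$. If $x\in A_h$, then
$d(\bar x,A_h)\geq1+\eps$, and so
\begin{equation}\label{gap}
s_h(w)\leq\delta \qquad\text{and}\qquad s_h(v)\geq\delta+\eps .
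\end{equation}

For each $v$, choose labels $\alpha(v)$ and $\omega(v)$ with
$(v,1)\in A_{\alpha(v)}$ and $(v,0)\in A_{\omega(v)}$. Then
$s_{\alpha(v)}(v)=0$ and $s_{\omega(v)}(v)>1$. Start from
$B_0(v)=\{\alpha(v)\}$. Go through the pairs $(v,h)$ with
$h\neq\alpha(v),\omega(v)$ in non-decreasing order of $s_h(v)$, each time
adding $h$ to the set of $v$. Conditions (a) and (b) hold.

To check (c), let $B$ be the map at some stage, and let $\delta$ be the
value $s_h(v)$ of the last pair treated, with $\delta=0$ at the start. For
every vertex $u$,
$$\{h\neq\omega(u) \mid s_h(u)<\delta\}\ \subseteq\ B(u)\ \subseteq\
\{h\neq\omega(u)\mid s_h(u)\leq\delta\}.$$
Let $vw\in E(G)$. If $\delta=0$, then (\ref{gap}) shows that
$\alpha(w)\in B(w)\setminus B(v)$. If $0<\delta\leq1$, then (\ref{gap}),
applied at $\max\{0,\delta-\eps/2\}$, gives a color $h$ with
$s_h(w)<\delta<s_h(v)$. This color differs from $\omega(w)$, so it lies in
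$B(w)\setminus B(v)$. If $\delta>1$, then $s_{\omega(v)}(w)\leq1$ shows
that $\omega(v)\in B(w)\setminus B(v)$. Thus we have a $k$-ladder.

Conversely, let $B_0,\ldots,B_L$ be a $k$-ladder. Put $B_{L+1}=B_L$,
$\eps=1/(L+1)$, and $\rho=1+\eps=(L+2)\eps$. Define $s_h(v)=j\eps$ if $j$
is the first index with $h\in B_j(v)$, and $s_h(v)=\rho$ if there is no
such index. Let $vw\in E(G)$ and $0\leq j\leq L$. At most one of the sets
of $v$ and $w$ changes from $B_j$ to $B_{j+1}$, so (c) provides a color
$h\in B_j(w)\setminus B_{j+1}(v)$. It satisfies
\begin{equation}\label{times}
s_h(w)\leq j\eps \qquad\text{and}\qquad s_h(v)\geq (j+2)\eps .
\end{equation}
On the edge from $(w,1)$ to $(v,0)$, give the label $h$ to the interval
$[j\eps,(j+1)\eps]$, measured from $(w,1)$. These intervals cover $X$. By
Lemma \ref{cover}, it suffices to show that $d(I,\bar J)\geq\rho$ for any
two intervals with a common label $h$.

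Define $\phi(v,1)=\rho/2-s_h(v)$ and $\phi(v,0)=-\phi(v,1)$. Adjacent
vertices $v,w$ have different sets in $B_0$ and in $B_L$, whence
$\eps\leq s_h(v)+s_h(w)\leq\rho+1$. Therefore the values of $\phi$ at the
two ends of any edge of $X$ differ by at most one. By (\ref{times}), the
inequality
$$d(I,z)\geq \rho/2-\phi(z)$$
holds for both ends $z$ of the edge containing $I$. It follows that it
holds for every vertex $z$ of $X$. In the same way,
$d(\bar J,z)=d(J,\bar z)\geq\rho/2+\phi(z)$. So every path from $I$ to
$\bar J$ which contains a vertex has length at least $\rho$. Finally, $I$
and $\bar J$ lie on different edges: if both were on the edge from $(w,1)$
to $(v,0)$, then (\ref{times}) would give $s_h(w)<s_h(v)$ and
$s_h(v)<s_h(w)$. Hence every path between them contains a vertex.
\end{proof}

In a colorful graph, some vertices cannot even receive a second color.
When $k=3$ this is the only obstruction to a ladder. For larger $k$, the
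process can also get stuck later, and we use this to answer the second
question of \cite{HT} in the negative.

\begin{thm}\label{example}
For every $k\geq4$, there is a $k$-chromatic graph of power thickness one
which is not colorful.
\end{thm}

\begin{proof}
Let $N=2k^{2k^2}+1$. The vertices of our graph $U$ are the triples
$(x,y,p)$, where $x$ and $y$ are distinct elements of $[k]$ and $p\in[N]$.
We call $p$ the {\it layer} of the vertex. Two vertices $(x,y,p)$ and
$(x',y',p')$ are adjacent if all of the following hold:
$$x\neq x',\qquad y\neq x' \ \text{ if } p\leq p',\qquad
y'\neq x\ \text{ if } p'\leq p .$$
The first coordinate is a $k$-coloring of $U$. In any non-empty subgraph,
a vertex $(x,y,p)$ of least layer does not see the color $y$. So it
remains to prove that $\chi(U)=k$ and that $U$ has no $k$-ladder.

Consider a coloring with at most $k$ colors, and two layers on which it is
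given by the same function $f(x,y)$. Two such layers exist by the
pigeonhole principle. If $x\neq x'$ and $(x',y')\neq(y,x)$, then $(x,y)$
and $(x',y')$ have adjacent copies in these two layers. Hence a color
class of $f$ either has constant first coordinate or is of the form
$\{(x,y),(y,x)\}$. There are $k(k-1)$ pairs, and $k-1>2$. So $f$ uses
exactly $k$ colors, and after renaming them we have $f(x,y)=x$. In
particular, $\chi(U)=k$.

Suppose that $U$ has a $k$-ladder. There are three layers $p_1<p_2<p_3$ on
which the first and the second color received by $(x,y,p)$ depend only on
$(x,y)$. From now on we consider only these layers. Since $B_0$ is a
coloring, we may assume that the first color of $(x,y,p)$ is $x$.
Condition (c) gives the following rule: when a vertex receives $h$ as its
second color, each of its neighbors with first color $h$ has already
received a second color.

We claim that the second color of $(x,y,p)$ is always $y$. If not, let
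$(x,y,p)$ be the earliest vertex to receive a second color $h\neq y$, and
choose $e\in[k]\setminus\{x,y,h\}$. Then
$$(x,y,p),\quad (h,e,p_3),\quad (e,x,p_2),\quad (x,y,p_1)$$
is a walk in $U$. By the rule, $(h,e,p_3)$ receives its second color
before $(x,y,p)$ does, so this color is $e$. By the rule again,
$(e,x,p_2)$ receives its second color earlier still, so this color is $x$.
Thus $(x,y,p_1)$ receives its second color before $(x,y,p)$. But this
color is also $h$, contrary to the choice of $(x,y,p)$. The claim follows.

The vertices $(x,k,p_1)$ with $x\in[k-1]$ form a clique, and each of them
eventually receives a third color because $k-1\geq3$. Let $(x,k,p_1)$ be
the first to do so, and let $x'$ be its third color. At this moment its
set is $\{x,k,x'\}$, while the set of its neighbor $(x',k,p_1)$ is
contained in $\{x',k\}$. This contradicts (c). By Theorem \ref{ladder},
$\theta(U)=1$.
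\end{proof}

\section{Circular Coloring}

We now turn to Mycielski graphs. The only property of Kneser graphs that
we need is the following one.

\begin{defin}
A {\it frame} of a $k$-coloring $f$ of $G$ consists of vertices
$a_1,\ldots,a_k$ and $b_1,\ldots,b_k$ such that $f(a_i)=f(b_i)$ for all
$i$, and $a_i$ is adjacent to $b_j$ whenever $i\neq j$. We allow
$a_i=b_i$. A $k$-chromatic graph is {\it framed} if each of its
$k$-colorings has a frame.
\end{defin}

The colors $f(a_1),\ldots,f(a_k)$ of a frame are distinct. Kneser graphs
are framed by Theorem \ref{chen}, and so is every graph whose clique
number equals its chromatic number.

For $v\in V(G)$ and $E\subseteq[t]$, let $v^E$ be the vertex of $M^t(G)$
obtained from $v$ by passing to the twin in exactly the steps belonging to
$E$. Induction on $t$ shows that
\begin{itemize}
\item $v^E$ and $w^F$ are adjacent if and only if $vw\in E(G)$ and
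$E\cap F=\emptyset$;
\item $v^E$ and $z_j$ are adjacent if and only if $j\in E$.
\end{itemize}
The remaining vertices are iterated twins of the roots. The root $z_j$ and
its iterated twins form an independent set, and none of them is adjacent
to $v^E$ when $j\notin E$.

Let $W(k,t)$ be the subgraph of $\hM^t(K_k)$ induced by $z_1,\ldots,z_t$
and the vertices $i^E$ with $i\in[k]$. If $f$ is a $k$-coloring of $G$,
send $v^E$ to $f(v)^E$, and send $z_j$ and its iterated twins to $z_j$.
This gives the first of the homomorphisms
\begin{equation}\label{W}
\hM^t(G)\longrightarrow W(k,t)\longrightarrow K_{k+t},
\end{equation}
and forgetting $E$ gives the second. In particular,
$\chi(\hM^t(G))=\chi(M^t(G))=\chi(G)+t$.

Our plan is to rotate a circular coloring by one unit, and to follow a
frame during the rotation. The first lemma is a form of the well-known
acyclicity criterion of Guichard \cite{GU}.

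\begin{lem}\label{rotate}
Let $\ell$ be an integer with $\chi_c(F)<\ell$. There is a sequence of
colorings $c_0,\ldots,c_N:V(F)\to\mathbb Z_\ell$ with $c_N=c_0+1$, in
which each step recolors one vertex and each vertex is recolored exactly
once.
\end{lem}

\begin{proof}
Rescaling a circular coloring gives a map
$\varphi:V(F)\to\mathbb R/\ell\mathbb Z$ under which adjacent vertices are
at distance greater than one. After a small perturbation, the fractional
parts of the values of $\varphi$ are distinct and non-zero. As $s$
increases from $0$ to $1$, the colorings $\lfloor\varphi+s\rfloor$ run
through a sequence as required.
\end{proof}

Next, we adapt Mycielski's recoloring argument \cite{MY}. Let $c$ be a
coloring of $\hM^t(G)$ and let $J\subseteq[t]$. Note that the roots have
distinct colors. For $v\in V(G)$, start with $E=\emptyset$, and as long as
$c(v^E)=c(z_j)$ for some $j\in J$, add this $j$ to $E$. Such a $j$ is not
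yet in $E$, since otherwise $v^E$ would be adjacent to $z_j$. So the
process stops. Let $c^J(v)$ be the color of the final vertex $v^E$.

\begin{lem}\label{reduce}
The map $c^J$ is a coloring of $G$ which avoids the colors $c(z_j)$,
$j\in J$.
\end{lem}

\begin{proof}
The second assertion is clear. Let $vw\in E(G)$, and let $E$ and $F$ be
the final sets for $v$ and $w$. It is enough to show that
$E\cap F=\emptyset$. If not, let $j$ be the first element of $F$ to be
added in the process for $v$. Let $E'$ and $F'$ be the sets of $v$ and $w$
just before $j$ is added to them. Then $E'\cap F=\emptyset$, so $v^{E'}$
and $w^{F'}$ are adjacent. But both have the color $c(z_j)$.
\end{proof}

Assume now that $\chi(G)=k$ and that $c$ takes its values in
$\mathbb Z_{k+t}$. Then $c^{[t]}$ is a $k$-coloring of $G$. Put
$\Omega=[k]\cup\{z_1,\ldots,z_t\}$. A frame $(a_i,b_i)_{i\in[k]}$ of
$c^{[t]}$ determines a bijection $\beta_c:\Omega\to\mathbb Z_{k+t}$ by
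$$\beta_c(i)=c^{[t]}(a_i),\qquad \beta_c(z_j)=c(z_j).$$
The following lemma is the key step. It says that a frame survives every
recoloring of a single vertex.

\begin{lem}\label{three}
Let $c,c':V(\hM^t(G))\to\mathbb Z_{k+t}$ be colorings which differ at
exactly one vertex $u$. Every frame of $c^{[t]}$ is also a frame of
$(c')^{[t]}$. For this frame, the permutation $\beta_c^{-1}\beta_{c'}$ is
a $3$-cycle if $u\in\{z_1,\ldots,z_t\}$, and is the identity otherwise.
\end{lem}

\begin{proof}
Write $f=c^{[t]}$ and $f'=(c')^{[t]}$, and let $(a_i,b_i)_{i\in[k]}$ be a
frame of $f$. If $u\notin\{z_1,\ldots,z_t\}$, then $f$ and $f'$ use the
same $k$ colors and differ on at most one vertex of $G$. Each vertex of
the frame has neighbors of all the other $k-1$ colors, so it keeps its
color.

Now let $u=z_j$, and put $\alpha=c(z_j)$ and $\gamma=c'(z_j)$. No neighbor
of $z_j$ has the color $\alpha$ or $\gamma$. For $J=[t]\setminus\{j\}$,
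the colorings $c^J$ and $(c')^J$ are equal; call this coloring $g$. The
processes defining $f(v)$ and $f'(v)$ both begin with the process defining
$g(v)$. The first goes on only if $g(v)=\alpha$, and the second only if
$g(v)=\gamma$. A process which goes on adds $j$, and hence ends at a
neighbor of $z_j$. This leaves three possibilities for a vertex $v$:
\begin{enumerate}
\item[(i)] $g(v)\notin\{\alpha,\gamma\}$, and $f(v)=f'(v)=g(v)$;
\item[(ii)] $g(v)=\alpha$, $f(v)\notin\{\alpha,\gamma\}$, and
$f'(v)=\alpha$;
\item[(iii)] $g(v)=\gamma$, $f(v)=\gamma$, and
$f'(v)\notin\{\alpha,\gamma\}$.
\end{enumerate}

No root has the color $\gamma$ in $c$, so there is an index $p$ with
$f(a_p)=f(b_p)=\gamma$. Both $a_p$ and $b_p$ are of type (iii). The color
$f'(a_p)$ is then different from $\gamma$ and from the colors of all roots
in $c$. Hence $f'(a_p)=f(b_q)$ for some $q\neq p$. Since $b_q$ is adjacent
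to $a_p$, we have $f'(b_q)\neq f(b_q)$. As $f(b_q)\neq\gamma$, the vertex
$b_q$ is of type (ii). By symmetry, $f'(b_p)=f(a_{q'})$ for some
$q'\neq p$, and $a_{q'}$ is of type (ii). Thus $g(a_{q'})=g(b_q)=\alpha$,
so these two vertices are not adjacent. This forces $q'=q$.

For $i\neq p,q$, each of $a_i$ and $b_i$ has neighbors on which $g$ takes
the values $\alpha$ and $\gamma$, so it is of type (i). We conclude that
$$f'(a_p)=f'(b_p)=\beta_c(q),\qquad f'(a_q)=f'(b_q)=\beta_c(z_j),\qquad
c'(z_j)=\beta_c(p),$$
and that all other vertices of the frame keep their colors. This proves
the lemma.
\end{proof}

The next construction will show that the resulting bound is exact. For
$M^t(K_k)$, without the edges between the roots, the same upper bound
follows from \cite{CHZ}.

\begin{lem}\label{upper}
If $2\leq k\leq t+1$ and $k+t$ is odd, then
$\chi_c(W(k,t))\leq k+t-\frac12$.
\end{lem}

\begin{proof}
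Call a cyclic sequence of vertex sets {\it good} if the sets cover the
graph and the union of any two consecutive sets is independent. A good
sequence of length $p$ gives a homomorphism to $K_{p/2}$, by sending each
vertex to the position of a set containing it. We construct a good
sequence of length $2(k+t)-1$ in which some set contains no root. We use
induction on $k$.

Let $k=2$, so that $t$ is odd. For $0\leq j\leq t$, put
$$Y_j=\{i^E \mid E\cap\{j,j+1\}=\emptyset\},$$
where $i=1$ if $j$ is even and $i=2$ if $j$ is odd. For $i=1,2$, let $R_i$
consist of the vertices $i^E$ which lie in no $Y_j$. If $i^E\in R_i$, then
$E$ meets $(t+1)/2$ disjoint pairs, so $|E|>t/2$. Hence $R_1\cup R_2$ is
independent. It follows that
$$R_1,\ Y_0,\ \{z_1\},\ Y_1,\ \{z_2\},\ \ldots,\ \{z_t\},\ Y_t,\ R_2$$
is a good sequence of length $2t+3$.

Let $k\geq3$, and take a sequence for $W(k-1,t-1)$. Enlarge its sets by
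putting $i^{E\cup\{t\}}$ in every set which contains $i^E$. Unions of
consecutive sets remain independent. Let $C$ be a set of the sequence
which contains no root, and let $D=\{k^E\mid E\subseteq[t]\}$. Let $C^+$
and $D^+$ consist of the vertices of $C$ and $D$, respectively, with
$t\in E$, and put $C^-=C\setminus C^+$ and $D^-=D\setminus D^+$. Replace
$C$ by the five sets
$$C^-,\ \{z_t\},\ D^-,\ D^+,\ C^+ .$$
The result is a good sequence for $W(k,t)$, and its length has grown by
four.
\end{proof}

\begin{thm}\label{main}
Let $G$ be a framed graph with $\chi(G)=k\geq2$, and let $t\geq0$. If
$k+t$ is even or $k\geq t+2$, then
$$\chi_c(\hM^t(G))=\chi(\hM^t(G))=k+t.$$
In all other cases, $\chi_c(\hM^t(G))\leq k+t-\frac12$.
\end{thm}

\begin{proof}
The last assertion follows from (\ref{W}) and Lemma \ref{upper}. For the
first, assume that $\chi_c(\hM^t(G))<k+t$, and take the colorings
$c_0,\ldots,c_N$ of Lemma \ref{rotate} with $\ell=k+t$. Since $G$ is
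framed, $c_0^{[t]}$ has a frame. By Lemma \ref{three}, it is a frame of
every $c_s^{[t]}$. Each root is recolored exactly once, so the permutation
$\pi=\beta_{c_0}^{-1}\beta_{c_N}$ is a product of $t$ cycles of length
three. In particular, $\pi$ is a product of $2t$ transpositions.

On the other hand, $c_N=c_0+1$. The definition of $c^{[t]}$ commutes with
permutations of the colors, so $\beta_{c_N}=\beta_{c_0}+1$. Thus $\pi$ is
a single cycle of length $k+t$. Such a cycle can be a product of $2t$
transpositions only if $k+t-1$ is even and $k+t-1\leq 2t$. Hence $k+t$ is
odd and $k\leq t+1$.
\end{proof}

Theorem \ref{chen} now gives the following consequences.

\begin{cor}
Let $m\geq 2n$ and $t\geq0$. The circular chromatic number of
$\hM^t(KG(m,n))$ equals its chromatic number if and only if $m+t$ is even
or $t\leq m-2n$.
\end{cor}

\begin{cor}
If $m>2n$, then $\chi_c(M(KG(m,n)))=\chi(M(KG(m,n)))=m-2n+3$.
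\end{cor}

The second corollary is the case $t=1$ of Question \ref{ah}. It was known
for odd $m$ \cite{ST}, and for $m$ large in terms of $n$ \cite{AH}.

\section{Concluding Remarks}

Theorem \ref{main} falls short of Conjecture \ref{chz} by the $\binom t2$
edges between the roots. It shows that if $k\geq t+2$, then any circular
coloring of $M^t(K_k)$ on a circle of length less than $k+t$ must put two
of the $t$ roots at distance less than one. Two such roots share a color
during part of the rotation. One can then replace one of them by a twin,
but each replacement may permute the colors of the frame, and we have not
been able to bound the total effect. A positive answer to the following
question would settle both Conjecture \ref{chz} and Question \ref{ah}.

\begin{qu}
Let $G$ be a framed graph such that $\chi_c(M^t(G))<\chi(G)+t$. Does it
follow that $\chi_c(\hM^t(G))<\chi(G)+t$?
\end{qu}

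It was also asked in \cite{HT} which real numbers $r>1$ occur as
$\theta_i(G)$. Corollary \ref{values} excludes irrational numbers for all
$i$ and gives the full answer for $i=0$. For $i<0$ no such number occurs,
since $\theta_i(G)\leq1$ by Theorem \ref{ht}(a). This leaves the following
case.

\begin{qu}
Let $i\geq1$. Is every rational number $r>1$ the $i$th power thickness of
some graph?
\end{qu}

\begin{thebibliography}{99}

\bibitem{AH} M. Alishahi and H. Hajiabolhassan, Circular coloring and
Mycielski construction, arXiv:0904.1319.

\bibitem{CHZ} G. J. Chang, L. Huang, and X. Zhu, Circular chromatic
numbers of Mycielski's graphs, {\it Discrete Math.} 205 (1999), 23--37.

\bibitem{CLZ} G. J. Chang, D. D.-F. Liu, and X. Zhu, A short proof for
Chen's alternative Kneser coloring lemma, {\it J. Combin. Theory Ser. A}
120 (2013), 159--163.

\bibitem{CH} P.-A. Chen, A new coloring theorem of Kneser graphs,
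{\it J. Combin. Theory Ser. A} 118 (2011), 1062--1071.

\bibitem{GU} D. R. Guichard, Acyclic graph coloring and the complexity of
the star chromatic number, {\it J. Graph Theory} 17 (1993), 129--134.

\bibitem{HH} H. Hajiabolhassan, On colorings of graph powers,
{\it Discrete Math.} 309 (2009), 4299--4305.

\bibitem{HT} H. Hajiabolhassan and A. Taherkhani, Graph powers and graph
homomorphisms, {\it Electron. J. Combin.} 17 (2010), R17; arXiv:0808.0362.

\bibitem{JHS} A. Johnson, F. C. Holroyd, and S. Stahl, Multichromatic
numbers, star chromatic numbers and Kneser graphs, {\it J. Graph Theory}
26 (1997), 137--145.

\bibitem{LI} D. D.-F. Liu, Circular chromatic number for iterated
Mycielski graphs, {\it Discrete Math.} 285 (2004), 335--340.

\bibitem{LO} L. Lov\'asz, Kneser's conjecture, chromatic number, and
homotopy, {\it J. Combin. Theory Ser. A} 25 (1978), 319--324.

\bibitem{MY} J. Mycielski, Sur le coloriage des graphes,
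{\it Colloq. Math.} 3 (1955), 161--162.

\bibitem{ST} G. Simonyi and G. Tardos, Local chromatic number, Ky Fan's
theorem, and circular colorings, {\it Combinatorica} 26 (2006), 587--626.

\bibitem{WR} M. Wrochna, On inverse powers of graphs and topological
implications of Hedetniemi's conjecture, {\it J. Combin. Theory Ser. B}
139 (2019), 267--295.

\bibitem{ZH} X. Zhu, Circular chromatic number: a survey,
{\it Discrete Math.} 229 (2001), 371--410.

\end{thebibliography}
\end{document}
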